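\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,multicol,fullpage,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{question}[equation]{Question}
\newtheorem{hypothesis}[equation]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\rann}{r-ann}
\DeclareMathOperator{\rk}{rk}
\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Hm}{H_{\mathfrak{m}}}
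\newcommand{\sF}{\mathcal{F}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sO}{\mathcal{O}}

\begin{document}
\title[Zero divisors and finite global dimension]{Zero divisors in noetherian graded algebras of finite global dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Noetherian graded rings, global dimension, noncommutative surfaces, local cohomology, Artin-Schelter Gorenstein algebras}
\subjclass[2020]{14A22, 16E10, 16E65, 16P40, 16P90, 16S38, 16W50}

\begin{abstract}
It is an old question whether a noetherian connected graded algebra $A$ of finite global dimension must be a domain. Over an algebraically closed field, we prove that it is whenever $A$ has Gelfand-Kirillov dimension at most $3$, which is the case of noncommutative projective surfaces. We assume no Gorenstein or $\chi$ condition, no polynomial identity, and no bound on the global dimension. The same holds in Gelfand-Kirillov dimension $4$ if $A$ has a regular normal element of positive degree.

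These results follow from a theorem about algebras of finite injective dimension: if such an algebra has a nonzero ideal of Gelfand-Kirillov dimension at most $2$, then it is Artin-Schelter Gorenstein of dimension at most $2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{INTRO}

A commutative noetherian local ring of finite global dimension is a domain. Whether commutativity is needed here has been unknown for some fifty years. In this paper we settle the graded form of the problem for noncommutative projective surfaces.

Let $\kk$ be an algebraically closed field. A $\kk$-algebra $A=\bigoplus_{n\geq 0}A_n$ is \emph{connected graded} if $A_0=\kk$ and each $A_n$ is finite-dimensional. \emph{Noetherian} will always mean left and right noetherian. For local rings, the following question goes back to Ramras \cite{Ra}.

\begin{question}\label{qu:main}
Is every noetherian connected graded algebra of finite global dimension a domain?
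\end{question}

Such an algebra has finite, integral Gelfand-Kirillov (GK) dimension, by a theorem of Stephenson and Zhang \cite{StZ}. Those of GK-dimension $3$ play the part of coordinate rings of surfaces. Our main result is the following.

\begin{theorem}\label{ithm:domain}
{\rm (Theorem~\ref{thm:domain})}
Let $A$ be a noetherian connected graded $\kk$-algebra of finite global dimension. If $A$ is not a domain, then every nonzero graded one-sided ideal of $A$ has GK-dimension at least $3$. Moreover, $A$ is a domain in each of the following cases:
\begin{enumerate}
\item $\GK A\leq 3$;
\item every graded prime ideal $P$ satisfies either $\GK A/P\leq 2$ or $\GK A/P=\GK A$;
\item $\GK A=4$ and $A$ has a homogeneous regular normal element of positive degree.
\end{enumerate}
\end{theorem}

Recall that an algebra of finite injective dimension $d$ is \emph{Artin-Schelter (AS) Gorenstein} if, on each side, $\Ext^i_A(\kk,A)$ is zero for $i\neq d$ and one-dimensional for $i=d$. Theorem~\ref{ithm:domain} is deduced from a result in which this condition is a conclusion. A \emph{regular normal sequence} is a sequence of homogeneous elements of positive degree, each of which is normal and regular modulo its predecessors.

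\begin{theorem}\label{ithm:gor}
{\rm (Theorem~\ref{thm:gor} and Corollary~\ref{cor:normal})}
Let $A$ be a noetherian connected graded $\kk$-algebra of finite left and right injective dimension $d$, with a regular normal sequence of length $r\geq 0$. Suppose that $I$ is a nonzero graded one-sided ideal with $\GK I\leq r+2$. Then $A$ is AS Gorenstein and $d\leq \GK I$.
\end{theorem}

\noindent
Taking $r=0$ and $I=A$, we see that finite injective dimension implies the AS Gorenstein condition in GK-dimension at most $2$.

There are many earlier partial answers to Question~\ref{qu:main} and its local analogue. For local rings the answer is positive in global dimension at most $3$ \cite{Ra,Sn}, and under hypotheses involving normalising elements or the Artin-Rees property \cite{Wa,BHM}. For graded algebras it is positive for PI rings \cite{SZ}, for algebras with enough normal elements \cite{Zh}, for Auslander regular algebras \cite{Le}, and for noetherian AS regular algebras whose global and GK-dimensions agree and are at most $4$ \cite{ATV}. Algebras of dimension at most $2$ are treated in \cite{StZ}, and criteria for Koszul algebras are given in \cite{RR}.

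Once the global dimension is unrestricted, these results depend on a supply of normal elements, on localisation, or on an additional homological condition. The Gorenstein condition is not automatic. Rogalski and Sierra \cite{RS} constructed noetherian Koszul algebras of global dimension $4$ which are not AS Gorenstein. Their algebras have depth $2$, so the Auslander-Buchsbaum formula fails for them, and with it the usual argument against ideals of small dimension.

We use the one piece of that argument which survives: unless $A$ is AS Gorenstein, its lowest nonzero right local cohomology module has no socle as a \emph{left} module. An ideal $N$ of GK-dimension $2$ lives on a noncommutative curve, and so, by a theorem of Artin and Stafford \cite{AS}, it determines a sequence of vector bundles on a commutative curve. The first cohomology groups of these bundles give a submodule of $\Hm^2(N)$ which vanishes in high degree. By Riemann-Roch it is too large to map to zero in $\Hm^2(A)$, and its image supplies the socle.

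We do not answer Question~\ref{qu:main} in general. What is left is the case of algebras of GK-dimension at least $4$ all of whose nonzero ideals have GK-dimension at least $3$. Remark~\ref{rem:limit} explains why the present method stops there.

\subsection*{Organisation of the paper}
Section~\ref{BACKGROUND} collects standard facts about local cohomology and noetherian bimodules. In Section~\ref{INJDIM} we use finite injective dimension to bound first local cohomology and to prove the socle criterion just mentioned. The geometric part of the argument is in Section~\ref{CURVES}. Theorems~\ref{ithm:domain} and~\ref{ithm:gor} are proved in Section~\ref{IDEALS}, which is followed by a list of notation.

%%%%%%%%%%%%%%%%%%%%%%
\section{Basic properties}\label{BACKGROUND}

In this section we fix conventions and record some elementary lemmas.

Throughout, $A$ is a noetherian connected graded algebra over the algebraically closed field $\kk$, and $\mm=A_{\geq 1}$. All modules, bimodules and ideals are graded, and modules are right modules unless we say otherwise. The shift $M(j)$ has $M(j)_n=M_{n+j}$, and $\Hom$ and $\Ext$ denote the graded versions, summed over all shifts. A bimodule is \emph{noetherian} if it is finitely generated on each side. We fix homogeneous algebra generators $a_1,\dots,a_p$ of $A$, of positive degrees $d_1,\dots,d_p$, and put $w=\max d_i$.

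\begin{definition}\label{def:thin}
A graded vector space $W$ is \emph{bounded above} if $W_n=0$ for $n\gg0$. It is \emph{thin} if, in addition, $\sup_n\dim_\kk W_n<\infty$. A module is \emph{torsion} if each of its elements is killed by some $A_{\geq j}$, and \emph{socle-free} if it has no nonzero finite-dimensional submodule.
\end{definition}

The \emph{local cohomology} of a module $M$ is
\begin{equation}\label{eq:lc}
\Hm^i(M)=\varinjlim_j\Ext^i_A(A/A_{\geq j},M).
\end{equation}
Thus $\Hm^0(M)$ is the torsion submodule of $M$. The injective hull of a torsion module is torsion \cite[Proposition~2.2]{AZ}, so $\Hm^i$ vanishes on torsion modules for $i>0$. The local cohomology of a bimodule is always computed from its \emph{right} module structure. It is then a left $A$-module by functoriality, and an exact sequence of bimodules gives a long exact sequence of left modules.

The GK-dimension of a finitely generated graded module depends only on its Hilbert function. In particular, a noetherian bimodule has the same GK-dimension on both sides.

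\begin{lemma}\label{lem:growth}
Let $M$ be a noetherian bimodule and $I\subseteq M$ a right submodule. Then
\[
\GK A/\rann(I)\ \leq\ \GK AI\ =\ \GK I .
\]
\end{lemma}
\begin{proof}
As $M$ is right noetherian, $AI$ is a finite sum of submodules $aI$, which gives the equality. If $m_1,\dots,m_s$ are homogeneous generators of $AI$ as a left module, then $a\mapsto(m_1a,\dots,m_sa)$ embeds $A/\rann(I)$ in a finite direct sum of shifts of $AI$.
\end{proof}

Let $P\neq\mm$ be a prime ideal and put $B=A/P$. By the graded Goldie theorem \cite{GS}, the homogeneous regular elements of $B$ form an Ore set which contains elements of positive degree, and the localisation $Q=Q_{gr}(B)$ is graded simple artinian. A $B$-module $N$ is \emph{Goldie torsionfree} if it embeds in $N\otimes_BQ$. Note that any $B$-module which is bounded above localises to zero.

\begin{lemma}\label{lem:Q}
Let $B$ and $Q$ be as above, let $V$ be a $Q$-module, and let $i\geq 0$.
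\begin{enumerate}
\item $\Hm^i(V)=0$. Hence $\Hm^{i+1}(M)\cong \Hm^i(V/M)$ for every $A$-submodule $M\subseteq V$.
\item $\Tor^A_i(V,X)=0$ for every left $A$-module $X$ that is bounded above.
\item If $N$ is a noetherian bimodule with $NP=0$, then $\Tor_i^A(\kk,N\otimes_BQ)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $L$ be a finite-dimensional module and $N$ as in (3). Then $\Tor_i^A(L,N)$ is finite-dimensional, so
\[
\Tor_i^A(L,N\otimes_BQ)\cong\Tor_i^A(L,N)\otimes_BQ=0 .
\]
This proves (3). Since $V$ is injective over $Q$, the case $N=B$ gives $\Ext^i_A(L,V)\cong\Hom_Q(\Tor_i^A(L,Q),V)=0$, and (1) follows.

For (2) we may take $V=Q$, since $V$ is projective over $Q$. The left $B$-module $\Tor_i^A(B,X)$ is a subquotient of a finite direct sum of shifts of $X$, so it is bounded above. Thus $\Tor_i^A(Q,X)\cong Q\otimes_B\Tor_i^A(B,X)=0$.
\end{proof}

The next lemma is a graded version of the usual affiliated series of a noetherian bimodule; compare \cite[Chapter~8]{GW}.

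\begin{lemma}\label{lem:affiliated}
Let $M$ be a noetherian bimodule.
\begin{enumerate}
\item Suppose that $M$ is socle-free and $I\subseteq M$ is a nonzero right submodule. Then there are a prime ideal $P\neq\mm$ containing $\rann(I)$ and a sub-bimodule $0\neq N\subseteq M$ such that $N$ is a Goldie torsionfree right $A/P$-module and $M/N$ is socle-free.
\item $M$ has a finite filtration by sub-bimodules in which each factor is either finite-dimensional, or a Goldie torsionfree right $A/P$-module for some prime $P\neq\mm$ containing $\rann(M)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Choose $P\supseteq\rann(I)$ maximal among the annihilators of nonzero right submodules of $M$. Then $P$ is prime, and $P\neq\mm$ since $M$ is socle-free. Put $N=\{m\in M : mP=0\}$.

The Goldie torsion submodule of $N$ over $A/P$ is a sub-bimodule. It is finitely generated on the left, so it is killed on the right by a single regular element of $A/P$. By the maximality of $P$ it is zero.

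Finally, suppose that $m\mm\subseteq N$. Then $m\mm P=0$, so the right module $mP$ is a homomorphic image of the finite-dimensional module $P/\mm P$. Hence $mP=0$ and $m\in N$.

(2) Factor out the finite-dimensional sub-bimodule $\Hm^0(M)$ and apply (1) repeatedly.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%
\section{Algebras of finite injective dimension}\label{INJDIM}

This section contains the homological part of the argument. From now on we assume the following.

\begin{hypothesis}\label{hyp:main}
The noetherian connected graded algebra $A$ has finite injective dimension as a left and as a right module over itself.
\end{hypothesis}

The two injective dimensions are equal \cite[Lemma~A]{Za} and may be computed in the graded category \cite[Lemma~3.3]{Le}. We write $d$ for their common value. If $A$ has finite global dimension, then the hypothesis holds and $d$ is the global dimension.

The functors $D=\RHom_A(-,A)$ and $D^\circ=\RHom_{A^{op}}(-,A)$ are mutually inverse dualities between the bounded derived categories of finitely generated right and left modules \cite[Section~3]{Ye}. Square brackets will denote the shift of complexes.

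\begin{lemma}\label{lem:top}
We have $\Ext^d_A(\kk,A)\neq0$ and $\Ext^d_{A^{op}}(\kk,A)\neq 0$.
\end{lemma}
\begin{proof}
Choose a finitely generated left module $X$ with $\Ext^d_{A^{op}}(X,A)\neq0$. This Ext module is the top cohomology of $D^\circ X$ and maps onto some $\kk(j)$. So there is a nonzero morphism $D^\circ X\to\kk(j)[-d]$, and by duality a nonzero morphism $D(\kk(j))[d]\to X$. If $\Ext^d_A(\kk,A)$ were zero, the source would have cohomology only in negative degrees, and no such morphism could exist. The other statement is symmetric.
\end{proof}

We do not assume that $A$ satisfies any of the $\chi$ conditions of \cite{AZ}. The next result gives a substitute for $\chi_1$ that is valid for bimodules.

\begin{proposition}\label{prop:thin}
If $M$ is a noetherian bimodule, then $\Hm^1(M)$ is thin.
\end{proposition}
\begin{proof}
Let $A^*=\bigoplus_n\Hom_\kk(A_{-n},\kk)$ and put $\Phi_i=\Tor_i^A(-,A^*)$. For a finitely generated module $X$, the space $\Phi_i(X)$ is the graded dual of $\Ext^i_A(X,A)$, and in particular is bounded above. As $\Phi_i$ commutes with direct limits, it vanishes identically for $i>d$. Thus $\Phi_d$ is left exact, and $\Phi_d(\kk)\neq0$ by Lemma~\ref{lem:top}.

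By Lemma~\ref{lem:affiliated}(2) and the long exact sequence, we may assume that $M$ is Goldie torsionfree over $B=A/P$ for a prime $P\neq\mm$. Let $V=M\otimes_BQ_{gr}(B)$ and define $M\subseteq M^+\subseteq V$ by $M^+/M=\Hm^0(V/M)$. By Lemma~\ref{lem:Q}, $\Hm^1(M)\cong M^+/M$ and $\Phi_d(V)=0$.

Suppose that $M\subseteq X\subseteq V$ with $X/M\cong\kk(-j)$. Then $\Phi_d(X)=0$ by left exactness, so $\Phi_d(\kk)(-j)$ embeds in $\Phi_{d-1}(M)$. This bounds $j$ from above, say by $j_0$. Every nonzero homogeneous element of the torsion module $M^+/M$ has a nonzero multiple that is killed by $\mm$. Therefore $M^+_n=M_n$ for $n>j_0$.

Let $c\in B$ be a homogeneous regular element of positive degree. Right multiplication by $c$ is injective on $M^+$. Hence, for all $n\leq j_0$,
\[
\dim_\kk M^+_n\ \leq\ \max\{\dim_\kk M_i : j_0<i\leq j_0+\deg c\}. \qedhere
\]
\end{proof}

Define the \emph{depth} of $A$ to be
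\begin{equation}\label{eq:depth}
\delta=\min\{i : \Ext^i_A(\kk,A)\neq0\}\ \leq\ d .
\end{equation}
On finite-dimensional modules, $\Ext^i_A(-,A)$ vanishes for $i<\delta$ and is left exact for $i=\delta$. So $\Hm^i(A)=0$ for $i<\delta$, while $\Hm^\delta(A)$ is the increasing union of the nonzero left modules $\Ext^\delta_A(A/A_{\geq j},A)$.

The following is a variant of the criteria of Stephenson and Zhang \cite{StZ} and Zhang \cite{Zh}, which derive the Gorenstein condition from finite-dimensionality of Ext groups. We ask only for one socle element.

\begin{proposition}\label{prop:socle}
Suppose that $\Hm^\delta(A)$ has a nonzero left submodule that is bounded above. Then $\delta=d$ and $A$ is AS Gorenstein.
\end{proposition}
\begin{proof}
An element of top degree in that submodule is killed on the left by $\mm$, and it lies in $\Ext^\delta_A(L,A)$ for some finite-dimensional $L$. By left exactness and induction on $\dim_\kk L$, we obtain an embedding of left modules
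\[
\iota:\kk(j)\longrightarrow E=\Ext^\delta_A(\kk,A).
\]
Let $F_\bullet$ be a resolution of $\kk_A$ by finitely generated free modules, and let $C$ be the cokernel of the map $\Hom_A(F_{\delta-1},A)\to\Hom_A(F_\delta,A)$. By the definition of $\delta$, the left module $C$ has projective dimension at most $\delta$. It contains $E$, and hence $\kk(j)$. The functor $\Ext^d_{A^{op}}(-,A)$ takes injections to surjections, so $\Ext^d_{A^{op}}(C,A)\neq0$ by Lemma~\ref{lem:top}. Thus $\delta=d$.

It follows that $D\kk\cong E[-d]$, and so $D^\circ E\cong\kk[-d]$. The morphism $D^\circ\iota:\kk[-d]\to D^\circ(\kk(j))$ is surjective on $d$th cohomology, and hence bijective there by Lemma~\ref{lem:top}. Its target has no cohomology above degree $d$. Composing with the truncation map onto the $d$th cohomology therefore shows that $D^\circ\iota$ is a split monomorphism. By duality $\iota$ is a split epimorphism, so $E\cong\kk(j)$. The two isomorphisms at the start of this paragraph now say that $A$ is AS Gorenstein.
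\end{proof}

%%%%%%%%%%%%%%%%%%%%%%
\section{Bimodules over noncommutative curves}\label{CURVES}

We keep Hypothesis~\ref{hyp:main}. Our goal here is to find a large part of the local cohomology of a bimodule of GK-dimension at most $2$.

\begin{notation}\label{not:N}
Let $P\neq\mm$ be a prime ideal such that $B=A/P$ has $\GK B\leq2$, and let $Q=Q_{gr}(B)$. Let $N$ be a nonzero noetherian bimodule which is a Goldie torsionfree right $B$-module, and set $V=N\otimes_BQ\supseteq N$. We can write $Q$ as a matrix ring, with homogeneous matrix units $e_{ij}$, over the graded division ring $\Delta=e_{11}Qe_{11}$. Put $K=\Delta_0$.
\end{notation}

We need the following theorem of Artin and Stafford \cite[Theorems~0.1 and~1.15]{AS}: \emph{if $C$ is a finitely generated connected graded domain of GK-dimension $2$ over the algebraically closed field $\kk$, then $Q_{gr}(C)_0$ is a finitely generated field extension of $\kk$ of transcendence degree $1$.} Its extension to prime rings is routine, but we include the argument.

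\begin{lemma}\label{lem:K}
Either $K=\kk$, or else $\GK B=2$ and $K$ is the function field of a curve over $\kk$.
\end{lemma}
\begin{proof}
Let $U=e_{11}Q\cap B$ and $C'=\{x\in\Delta : xU\subseteq U\}$. Evaluation at a nonzero homogeneous element of $U$ embeds $C'$ in a shift of $B$. As $C'$ is a domain, it is therefore connected graded, and it grows no faster than $B$.

Let $x\in\Delta$ be homogeneous. The right ideal $U'=\{u\in U : xu\in U\}$ is nonzero, so there is a homogeneous $u\in U'$ with $uU\neq0$. Then $y=ue_{11}$ is nonzero and $yU=uU\subseteq U'$. Thus $y,xy\in C'$, and $x$ is a fraction of elements of $C'$.

Let $C\subseteq C'$ be generated by numerators and denominators for the matrix entries of a finite set of homogeneous generators of $B$. Then $\GK C\leq\GK B\leq 2$, so $C$ is an Ore domain. The matrix ring over $Q_{gr}(C)$ contains $B$. Being graded artinian, it also contains the inverses of the homogeneous regular elements of $B$. Hence $\Delta=Q_{gr}(C)$.

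Suppose that $K\neq\kk$. Then $C$ contains linearly independent elements $a,b$ of the same degree. For a nonzero finite-dimensional subspace $X\subseteq C$ we have $Xa\neq Xb$, as otherwise right multiplication by $ab^{-1}$ would have an eigenvector in $X$. By induction $\dim_\kk(\kk a+\kk b)^n\geq n+1$. So $\GK C=\GK B=2$, and the theorem of Artin and Stafford applies.
\end{proof}

Since $V\otimes_A\kk=0$ by Lemma~\ref{lem:Q}(2), we have
\begin{equation}\label{eq:gen}
V_n=\sum_{i=1}^pV_{n-d_i}\,a_i\qquad\text{for all } n\in\ZZ .
\end{equation}
This quickly disposes of the first case of the lemma.

\begin{lemma}\label{lem:points}
If $K=\kk$, then $\Hm^1(N)\neq0$ and $\Hm^2(N)=0$.
\end{lemma}
\begin{proof}
Each $V_n$ is now finite-dimensional, so there is a homogeneous regular $c\in B$ with $V_nc\subseteq N$ for $0\leq n<w$. Thus $N_n=V_n$ for $w$ consecutive values of $n$, and so for all $n\gg0$ by \eqref{eq:gen}. Hence $V/N$ is torsion. It is nonzero, since $V$ has nonzero components in arbitrarily negative degrees. Now apply Lemma~\ref{lem:Q}(1).
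\end{proof}

For the rest of the section assume that $K\neq\kk$. We first make the spaces $V_n$ into sheaves on a curve.

\begin{notation}\label{not:Y}
The category of graded $Q$-modules is semisimple. It has finitely many isomorphism classes of simple objects, all shifts of $e_{11}Q$, and each has endomorphism ring $K$. Since $K$ is commutative, the ring $Z$ of natural endomorphisms of the identity functor of this category is a finite product of copies of $K$. Let $Y$ be the smooth projective curve, possibly disconnected, whose ring of rational functions is $Z$.

The shift functor induces a $\kk$-algebra automorphism $\theta$ of $Z$: the element $\theta(z)$ acts on a module $W$ as $z$ acts on $W(1)$. It corresponds to an automorphism of $Y$. Each $V_n$ is a finitely generated $Z$-module, which we regard as a constant sheaf on each component of $Y$. For $a\in A_j$, left multiplication by $a$ is a $Q$-module map $V\to V(j)$. Therefore
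\begin{equation}\label{eq:semilinear}
(zv)a=z(va)\quad\text{and}\quad a(zv)=\theta^j(z)(av)\qquad\text{for } z\in Z,\ v\in V .
\end{equation}
So right multiplication by $a$ is a map of sheaves $V_n\to V_{n+j}$. Left multiplication by $a$ becomes one after $V_n$ is transported along the automorphism $\theta^j$, an operation that does not change cohomology groups.

A \emph{lattice} in $V_n$ is a coherent subsheaf that spans $V_n$ over $Z$. Let $\sN_n\subseteq V_n$ be the coherent subsheaf generated by $N_n$, and set
\[
N'=\bigoplus_{n\in\ZZ}H^0(Y,\sN_n).
\]
By \eqref{eq:semilinear}, left and right multiplication by $A_j$ carry $\sN_n$ into $\sN_{n+j}$. Thus $N\subseteq N'\subseteq V$ are bimodules.
\end{notation}

We will often use the fact that a generically surjective map of quasi-coherent sheaves on $Y$ is surjective on $H^1$.

\begin{lemma}\label{lem:ample}
\begin{enumerate}
\item For $n\gg0$, the sheaf $\sN_n$ is a lattice and $H^1(Y,\sN_n)=0$.
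\item The bimodule $N'$ is noetherian.
\item The natural map $\Hm^2(N)\to\Hm^2(N')$ is surjective, with thin kernel.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $0\leq n<w$, choose a globally generated lattice $\sF_n\subseteq V_n$ with $H^1(Y,\sF_n)=0$. There is a homogeneous regular $c\in B$ such that $H^0(Y,\sF_n)c\subseteq N$ for all these $n$. Then $\sN_{n+\deg c}$ contains the lattice $\sF_nc\cong\sF_n$. So the assertion holds for $w$ consecutive values of $n$. If it holds for the $w$ values preceding $n$, then \eqref{eq:gen} shows that the image of $\bigoplus_i\sN_{n-d_i}\to\sN_n$ is a lattice, and so it holds for $n$.

(2) Choose an exact sequence of left modules
\[
\bigoplus_{j=1}^qA(-b_j)\longrightarrow\bigoplus_{i=1}^pA(-d_i)\longrightarrow A\longrightarrow\kk\longrightarrow0
\]
in which the middle map is given by the $a_i$. By Lemma~\ref{lem:Q}(2), tensoring with $V$ gives exact sequences $\bigoplus_jV_{n-b_j}\to\bigoplus_iV_{n-d_i}\to V_n\to0$. These restrict to complexes
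\begin{equation}\label{eq:complex}
\bigoplus_j\sN_{n-b_j}\overset{\alpha}{\longrightarrow}\bigoplus_i\sN_{n-d_i}\overset{\beta}{\longrightarrow}\sN_n .
\end{equation}
Take $n\gg0$. Then $\beta$ is surjective, because $N$ is finitely generated on the right. By (1), $\alpha$ is generically surjective onto $\sK=\ker\beta$ and its source has no $H^1$. Hence $H^1(Y,\sK)=0$, and $\beta$ is surjective on global sections. This says that $N'_n=\sum_iN'_{n-d_i}a_i$. Since $N'$ has finite-dimensional components and vanishes in low degrees, it is finitely generated on the right.

On the other side, start from a presentation of the right module $\kk$ and use Lemma~\ref{lem:Q}(3). Left multiplication gives a complex like \eqref{eq:complex}, in which $\sN_{n-b_j}$ and $\sN_{n-d_i}$ are transported along $\theta^{b_j}$ and $\theta^{d_i}$. Its second map is surjective for $n\gg0$ because $N$ is finitely generated on the left. The same argument now gives $N'_n=\sum_ia_iN'_{n-d_i}$ for $n\gg0$.

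(3) The noetherian bimodule $M=N'/N$ is Goldie torsion over $B$. As it is finitely generated on the left, it is killed on the right by a regular element of $B$. So $\GK A/\rann(M)\leq1$, by \cite[Proposition~3.15]{KL}. Filter $M$ as in Lemma~\ref{lem:affiliated}(2). By Lemma~\ref{lem:K}, each infinite-dimensional factor is of the kind considered in Lemma~\ref{lem:points}. Hence $\Hm^2(M)=0$. Also $\Hm^1(M)$ is thin, by Proposition~\ref{prop:thin}, and the long exact sequence finishes the proof.
\end{proof}

We can now prove the main result of the section. The idea is to continue the sequence $\sN_n$ into negative degrees, where its first cohomology becomes large.

\begin{proposition}\label{prop:H2}
If $K\neq\kk$, then $\Hm^2(N)$ has a left submodule that is bounded above but not thin.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:ample}(3) it is enough to find such a submodule of $\Hm^2(N')$, since we may then take its preimage.

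For $n\in\ZZ$ and $j\geq0$, let $\sL_n^{(j)}\subseteq V_n$ be the sheaf of local sections $v$ such that $va\in\sN_{n+\deg a}$ for all homogeneous $a\in A_{\geq j}$. It suffices to impose this for the finitely many generators of the right ideal $A_{\geq j}$. So $\sL_n^{(j)}$ is quasi-coherent, and for $j\gg0$ it contains a lattice, by Lemma~\ref{lem:ample}(1). Define
\begin{equation}\label{eq:L}
\sL_n=\bigcup_{j\geq0}\sL_n^{(j)}\ \supseteq\ \sL_n^{(0)}=\sN_n .
\end{equation}
Left and right multiplication by $A_i$ carry $\sL_n$ into $\sL_{n+i}$, since the same is true of the $\sN_n$ and the two actions commute. Taking cohomology of $0\to\sL_n\to V_n\to V_n/\sL_n\to0$ therefore gives an exact sequence of bimodules
\begin{equation}\label{eq:cousin}
0\longrightarrow L\longrightarrow V\longrightarrow T\longrightarrow G\longrightarrow0,
\end{equation}
where $L_n=H^0(Y,\sL_n)$, $T_n=\bigoplus_{y\in Y}(V_n/\sL_n)_y$ and $G_n=H^1(Y,\sL_n)$. By Lemma~\ref{lem:ample}(1) and \eqref{eq:L}, $G$ is bounded above. In particular it is torsion.

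We claim that $G$ embeds in $\Hm^2(N')$ as a left module. If a germ $v$ of $V_n$ satisfies $va_i\in\sL_{n+d_i}$ for every $i$, then $v\in\sL_n^{(j)}$ for $j\gg0$. Thus $T$ is socle-free. So \eqref{eq:cousin} and Lemma~\ref{lem:Q}(1) give
\[
G=\Hm^0(G)\ \hookrightarrow\ \Hm^1(V/L)\ \cong\ \Hm^2(L).
\]
Global sections commute with the union in \eqref{eq:L}, so
\begin{equation}\label{eq:sat}
L/N'=\Hm^0(V/N')\cong\Hm^1(N').
\end{equation}
As this module is torsion, $\Hm^2(L)\cong\Hm^2(N')$, which proves the claim.

It remains to show that $G$ is not thin. By \eqref{eq:sat}, Lemma~\ref{lem:ample}(2) and Proposition~\ref{prop:thin}, each $L_n$ is finite-dimensional. The sheaf $\sL_n$ is the directed union of the lattices $\sF$ that it contains, and these satisfy $\chi(\sF)\leq\dim_\kk L_n$. The Euler characteristic $\chi$ increases strictly along a proper inclusion of lattices. Hence $\sL_n$ is itself a lattice.

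Choose $f\in K\smallsetminus\kk$ and let $u=\sum_ie_{i1}fe_{1i}\in Q_0$. Every nonzero polynomial in $u$ over $\kk$ is a unit of $Q$. The endomorphism ring of the coherent sheaf $\sL_n$ is finite-dimensional, so $\sL_nu\not\subseteq\sL_n$ whenever $V_n\neq0$. Pick a homogeneous regular $c\in B$, of degree $m>0$, with $uc\in B$. Right multiplication by $c$ is an isomorphism $V_n\to V_{n+m}$, and it carries $\sL_n+\sL_nu$ into $\sL_{n+m}$. Therefore
\[
\chi(\sL_n)\ <\ \chi(\sL_n+\sL_nu)\ \leq\ \chi(\sL_{n+m})\qquad\text{whenever } V_n\neq0 .
\]
Fix $n$ with $V_n\neq0$. Then $V_{n-jm}\neq0$ for all $j\geq0$, and so
\[
\dim_\kk G_{n-jm}\ \geq\ -\chi(\sL_{n-jm})\ \geq\ j-\chi(\sL_n).
\]
The right-hand side is unbounded.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%
\section{Ideals of small growth}\label{IDEALS}

We now combine the last two sections to prove the theorems of the introduction. By Lemma~\ref{lem:growth} and its left-handed version, a one-sided ideal has the same GK-dimension as the two-sided ideal it generates. So we may always assume that the ideals under discussion are two-sided.

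\begin{theorem}\label{thm:gor}
Let $A$ satisfy Hypothesis~\ref{hyp:main}, and let $I$ be a nonzero one-sided ideal with $\GK I\leq2$. Then $A$ is AS Gorenstein and $d\leq\GK I$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:socle}, it suffices to show that $\delta\leq\GK I$ and that $\Hm^\delta(A)$ has a nonzero left submodule that is bounded above.

If $\delta=0$ this is clear, because $\Hm^0(A)$ is finite-dimensional. If $\delta=1$, then $A$ is socle-free, so $\GK I\geq1$, and $\Hm^1(A)$ is bounded above by Proposition~\ref{prop:thin}.

Suppose that $\delta\geq2$. Apply Lemma~\ref{lem:affiliated}(1) to $I\subseteq A$, to obtain a prime $P$ and an ideal $N$. By Lemma~\ref{lem:growth}, $\GK A/P\leq\GK I\leq 2$, so we are in the situation of Notation~\ref{not:N}. Since $A/N$ is socle-free and $\Hm^1(A)=0$, we have $\Hm^1(N)=0$. Lemma~\ref{lem:points} shows that $K\neq\kk$, and then Lemma~\ref{lem:K} shows that $\GK I=2$.

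By Proposition~\ref{prop:H2}, $\Hm^2(N)$ has a left submodule $G$ that is bounded above but not thin. In the exact sequence
\[
\Hm^1(A/N)\longrightarrow\Hm^2(N)\longrightarrow\Hm^2(A)
\]
the first term is thin, by Proposition~\ref{prop:thin}. So the image of $G$ in $\Hm^2(A)$ is nonzero. It is bounded above, and its existence forces $\delta=2$.
\end{proof}

\begin{corollary}\label{cor:normal}
Let $A$ satisfy Hypothesis~\ref{hyp:main} and have a regular normal sequence of length $r$. If $I$ is a nonzero one-sided ideal with $\GK I\leq r+2$, then $A$ is AS Gorenstein and $d\leq\GK I$.
\end{corollary}
\begin{proof}
We use induction on $r$, the case $r=0$ being Theorem~\ref{thm:gor}. Let $z$ be the first term of the sequence and put $\overline A=A/Az$. For an $\overline A$-module $M$, the Rees Lemma \cite[Section~3]{Le} gives $\Ext^i_{\overline A}(M,\overline A)\cong\Ext^{i+1}_A(M,A)$, up to a shift and a twist by an automorphism, and similarly on the left. Together with Lemma~\ref{lem:top}, this shows that $\overline A$ satisfies Hypothesis~\ref{hyp:main} with injective dimension $d-1$. It also shows that $A$ is AS Gorenstein if $\overline A$ is.

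Let $J$ be the largest right ideal of $A$ with $\GK J\leq\GK I$. If $a$ is homogeneous and $az\in J$, then $aA$ has the same Hilbert function as $aAz=azA\subseteq J$, up to a shift. So $a\in J$. Thus $J\cap Az=Jz$, and $J/Jz$ is a nonzero right ideal of $\overline A$. Its Hilbert series is $(1-t^{\deg z})h_J(t)$, and so $\GK J/Jz\leq\GK I-1$. By induction, $\overline A$ is AS Gorenstein and $d-1\leq\GK I-1$.
\end{proof}

Assume now that $A$ has finite global dimension $d$. A finitely generated module $M$ has a finite free resolution, so its Hilbert series has the form $h_M(t)=p_M(t)h_A(t)$ with $p_M\in\ZZ[t,t^{-1}]$. In particular $h_A=1/p_\kk$. By \cite[Section~2]{StZ} and \cite[Proposition~2.21]{ATV}, $\GK M$ is finite and equals the order of the pole of $h_M$ at $t=1$. Hence
\begin{equation}\label{eq:rank}
\rk M=p_M(1)=\lim_{t\to1^-}h_M(t)/h_A(t)
\end{equation}
is a nonnegative integer. It is additive on exact sequences, and it vanishes exactly when $\GK M<\GK A$.

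\begin{theorem}\label{thm:domain}
Let $A$ be a noetherian connected graded $\kk$-algebra of finite global dimension $d$. If $A$ is not a domain, then every nonzero one-sided ideal of $A$ has GK-dimension at least $3$. Moreover, $A$ is a domain in each of the following cases:
\begin{enumerate}
\item $\GK A\leq3$;
\item every graded prime ideal $P$ satisfies either $\GK A/P\leq2$ or $\GK A/P=\GK A$;
\item $\GK A=4$ and $A$ has a homogeneous regular normal element of positive degree.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose that $A$ is not a domain, so that some nonzero homogeneous element $a$ has $\rann(a)\neq0$. Since $\rk aA+\rk\rann(a)=1$, one of these two right ideals has rank zero. Call it $I$. Then
\begin{equation}\label{eq:small}
I\neq0\qquad\text{and}\qquad\GK I<\GK A .
\end{equation}

We first check that $d\geq3$. Let $J$ be the left annihilator of the ideal $\rann(I)$. Then $J$ is an ideal containing $I$, and it is a finitely generated right module over $A/\rann(I)$. So $\GK J<\GK A$, by Lemma~\ref{lem:growth}. On the other hand, right multiplication by a finite set of generators of the right ideal $\rann(I)$ exhibits $J$ as the kernel of a map between free left modules. If $d\leq2$, then $J$ is a nonzero free left module, which is impossible.

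Theorem~\ref{thm:gor} now shows that no nonzero one-sided ideal has GK-dimension at most $2$. As GK-dimensions are integers, this proves the first assertion. With \eqref{eq:small} it gives $\GK A\geq4$, which proves (1).

In particular $A$ is socle-free, so we may apply Lemma~\ref{lem:affiliated}(1) to $I\subseteq A$. The resulting ideals $N$ and $P$ satisfy
\[
3\ \leq\ \GK N\ \leq\ \GK A/P\ \leq\ \GK I\ <\ \GK A ,
\]
and this proves (2).

Finally, in case (3) we have $\GK I\leq3$. Corollary~\ref{cor:normal}, with $r=1$, gives $d\leq3$. The completion $\widehat A=\prod_nA_n$ is a complete filtered local ring with associated graded ring $A$, so it is noetherian of global dimension at most $3$ \cite[Chapter~II]{LV}. A noetherian local ring of global dimension at most $3$ is a domain \cite{Ra,Sn}. Since $A\subseteq\widehat A$, this is a contradiction.
\end{proof}

\begin{remark}\label{rem:limit}
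To exclude an ideal $N$ of GK-dimension $3$ in the same way, one would study the image of $\Hm^3(N)$ in $\Hm^3(A)$. Proposition~\ref{prop:socle} only concerns the lowest nonzero local cohomology module, so one would need $\Hm^2(A)=0$. That does not follow from finite global dimension, as the algebras of \cite{RS} have $d=4$ and $\delta=2$. One would also need a replacement for the theorem of Artin and Stafford in GK-dimension $3$. We do not know whether such an ideal can occur in an algebra of finite global dimension and larger GK-dimension.
\end{remark}

\section*{Index of Notation}
\begin{multicols}{2}
{\small
Bounded above, thin \hfill\pageref{def:thin}

$B$, $Q$, $\Delta$, $K$, $N$, $V$ \hfill\pageref{not:N}

$d$, injective dimension \hfill\pageref{hyp:main}

$\delta$, depth \hfill\pageref{eq:depth}

$\Hm^i$, local cohomology \hfill\pageref{eq:lc}

Lattice, $\sN_n$, $N'$ \hfill\pageref{not:Y}

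$\sL_n$ \hfill\pageref{eq:L}

$\rk M$ \hfill\pageref{eq:rank}

Socle-free, torsion \hfill\pageref{def:thin}

$Y$, $Z$, $\theta$ \hfill\pageref{not:Y}
}
\end{multicols}

\begin{thebibliography}{BHM}

\bibitem[AS]{AS} M. Artin and J. T. Stafford, \emph{Noncommutative graded domains with quadratic growth}, Invent. Math. \textbf{122} (1995), 231--276.

\bibitem[ATV]{ATV} M. Artin, J. Tate, and M. Van den Bergh, \emph{Modules over regular algebras of dimension $3$}, Invent. Math. \textbf{106} (1991), 335--388.

\bibitem[AZ]{AZ} M. Artin and J. J. Zhang, \emph{Noncommutative projective schemes}, Adv. Math. \textbf{109} (1994), 228--287.

\bibitem[BHM]{BHM} K. A. Brown, C. R. Hajarnavis, and A. B. MacEacharn, \emph{Noetherian rings of finite global dimension}, Proc. London Math. Soc. (3) \textbf{44} (1982), 349--371.

\bibitem[GS]{GS} K. R. Goodearl and J. T. Stafford, \emph{The graded version of Goldie's theorem}, Contemp. Math. \textbf{259} (2000), 237--240.

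\bibitem[GW]{GW} K. R. Goodearl and R. B. Warfield, Jr., \emph{An introduction to noncommutative Noetherian rings}, second ed., Cambridge University Press, 2004.

\bibitem[KL]{KL} G. R. Krause and T. H. Lenagan, \emph{Growth of algebras and Gelfand-Kirillov dimension}, revised ed., Amer. Math. Soc., 2000.

\bibitem[Le]{Le} T. Levasseur, \emph{Some properties of non-commutative regular graded rings}, Glasgow Math. J. \textbf{34} (1992), 277--300.

\bibitem[LV]{LV} H. Li and F. Van Oystaeyen, \emph{Zariskian filtrations}, Kluwer, 1996.

\bibitem[Ra]{Ra} M. Ramras, \emph{Orders with finite global dimension}, Pacific J. Math. \textbf{50} (1974), 583--587.

\bibitem[RR]{RR} M. L. Reyes and D. Rogalski, \emph{The domain and prime properties for Koszul rings and algebras}, arXiv:2407.13119.

\bibitem[RS]{RS} D. Rogalski and S. J. Sierra, \emph{Some projective surfaces of GK-dimension $4$}, Compos. Math. \textbf{148} (2012), 1195--1237; arXiv:1101.0737.

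\bibitem[Sn]{Sn} R. L. Snider, \emph{Noncommutative regular local rings of dimension $3$}, Proc. Amer. Math. Soc. \textbf{104} (1988), 49--50.

\bibitem[SZ]{SZ} J. T. Stafford and J. J. Zhang, \emph{Homological properties of (graded) Noetherian PI rings}, J. Algebra \textbf{168} (1994), 988--1026.

\bibitem[StZ]{StZ} D. R. Stephenson and J. J. Zhang, \emph{Growth of graded Noetherian rings}, Proc. Amer. Math. Soc. \textbf{125} (1997), 1593--1605.

\bibitem[Wa]{Wa} R. Walker, \emph{Local rings and normalizing sets of elements}, Proc. London Math. Soc. (3) \textbf{24} (1972), 27--45.

\bibitem[Ye]{Ye} A. Yekutieli, \emph{Dualizing complexes over noncommutative graded algebras}, J. Algebra \textbf{153} (1992), 41--84.

\bibitem[Za]{Za} A. Zaks, \emph{Injective dimension of semi-primary rings}, J. Algebra \textbf{13} (1969), 73--86.

\bibitem[Zh]{Zh} J. J. Zhang, \emph{Connected graded Gorenstein algebras with enough normal elements}, J. Algebra \textbf{189} (1997), 390--405.

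\end{thebibliography}

\end{document}
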